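# Elliptic Gauss sums of composite modulus: rationality, spanning-tree congruences and non-vanishing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asai proved that the coefficient of a cubic or quartic elliptic Gauss sum of split prime modulus is a rational integer up to an explicit factor. We extend this to every cubic or quartic residue character of modulus prime to 3, respectively 2. We give spanning-tree formulas for the resulting integer modulo 3 in the cubic case, and modulo 2 for every squarefree modulus in the quartic case. This proves Asai's parity conjecture and its converse. It also shows that the central Hecke $L$-value is non-zero for at least 63.9% (cubic) and 41.9% (quartic) of squarefree moduli.

## 1. Introduction

### 1.1 Setting

We treat two cases together.

| | $K$ | $n$ | $\ell$ | $\zeta$ | $\lambda$ | $\mathfrak f$ | $\wp'^2$ |
|---|---|---|---|---|---|---|---|
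| cubic | $\mathbb Q(\rho)$ | 3 | 3 | $\rho=(-1+\sqrt{-3})/2$ | $\sqrt{-3}$ | $3$ | $4\wp^3-27$ |
| quartic | $\mathbb Q(i)$ | 4 | 2 | $i$ | $1+i$ | $\lambda^3$ | $4\wp^3-4\wp$ |

Let $\mathcal O=\mathbb Z[\zeta]$, with norm $N$. An element is *primary* if it is $\equiv1\bmod\mathfrak f$. The period lattice of $\wp$ is $\varpi\mathcal O$ with $\varpi>0$. Let $\mathsf Z(u)$ be the $\mathcal O$-periodic function obtained from the Weierstrass zeta function at $\varpi u$ by subtracting a multiple of $\bar u$. In the cubic case put
$$\varphi(u)=\frac{6\wp(\varpi u)}{\wp'(\varpi u)+9},\qquad \psi(u)=\frac{\wp'(\varpi u)-9}{\wp'(\varpi u)+9}.$$
(The arXiv version of [A] misprints the sign in this expression for $\psi$; compare [G].) In the quartic case, $\varphi$ and $\psi$ are the lemniscatic sine and cosine of $(1-i)\varpi u$.

Let $\pi_1,\dots,\pi_r$ be distinct primary primes, split or inert, and let $0<e_j<n$. Put
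$$D=\prod\pi_j^{e_j},\qquad m=\prod\pi_j,\qquad \chi_j=\Big(\frac{\cdot}{\pi_j}\Big)_n,\qquad \chi=\prod\chi_j^{e_j},\qquad n_j=\frac{N\pi_j-1}{n}.$$
We assume that $\chi$ has order exactly $n$ and that $ND\ne n+1$. The second condition only excludes $D=-2$ and $D=-1\pm2i$, whose coefficients are not integral. Define $0\le k<n$ and $\sigma$ by
$$\chi(\zeta)=\zeta^k,\qquad \chi(\lambda)=\zeta^\sigma .$$
The *elliptic Gauss sum* is
$$G_D=\frac1n\sum_{\nu\in(\mathcal O/m)^\times}\chi(\nu)f(\nu/m).$$
Here $f=\psi,\ 1/\varphi,\ \varphi$ for $k=0,1,2$ in the cubic case, and $f=\psi,\ \mathsf Z,\ \psi,\ \varphi$ for $k=0,1,2,3$ in the quartic case. It is a non-zero multiple of $L(1,\tilde\chi)$, where $\tilde\chi$ is the primitive Hecke character with $\tilde\chi((\nu))=\chi(\nu)\bar\nu$ for primary $\nu$.

For split $\pi$, let $\tilde\pi$ be Asai's canonical root [A, §§I.3.2, II.3.2]. It satisfies $\tilde\pi^3=\pi$, respectively $\tilde\pi^4=-\pi$. For inert $\pi$, let $\tilde\pi$ be the real cube root of $\pi$, respectively the positive fourth root of $-\pi$. The *coefficient* of $G_D$ is
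$$\alpha_D=G_D\Big/\prod\tilde\pi_j^{\,n-e_j}.$$

### 1.2 Previous results

Asai's main theorems [A, I.4, II.4] concern a single split prime $D=\pi$. They say that $\alpha_\pi$ is an explicit factor times an integer $a_\pi$. He determined $a_\pi\bmod\ell$ when $\ell\nmid k$. For the quartic case with $N\pi\equiv1\bmod 8$, he conjectured a sufficient condition for $a_\pi$ to be odd [A, end of §II.6.2]. Ônishi [O], Ônishi–Sairaiji [OS] and Goto [G] obtained congruences modulo $\pi$, again for prime moduli.

For composite twists, Zhao [Z], Qiu–Zhang [QZ], Kezuka [Ke] and Nomoto [N] proved lower bounds for the $\ell$-adic valuation of the $L$-value. In some families there are criteria for equality.

Castillo, de Faveri and Dunn [CFD] proved that $L(1,\tilde\chi)\neq0$ for an unspecified positive proportion of squarefree $D\equiv1\bmod\lambda^7$ in $\mathbb Z[i]$. They remark that their method should also apply in the cubic case.

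### 1.3 New results

For $j\ne h$ write $\chi_h(\pi_j)=\zeta^{b_{jh}}$. By reciprocity, $b_{jh}\equiv b_{hj}\bmod\ell$. Define a matrix $M$ over $\mathbb F_\ell$ by
$$M_{jh}=-b_{jh}e_h\quad(j\ne h),\qquad M_{jj}=\sum_{h\ne j}b_{jh}e_h .$$
Superscripts indicate deleted rows and columns, and an empty determinant is 1. In $\mathbb F_\ell$ put
$$T=\sum_{\text{trees on }\{1,\dots,r\}}\ \prod_{\text{edges }jh}b_{jh}\prod_je_j^{\deg j-1},\qquad T_2=\sum_{j<h}n_jn_h\det M^{(jh)} .$$
The matrix-tree theorem gives $\det M^{(j)}=e_jT$. Finally, let $\kappa=\prod_j\chi_j(m/\pi_j)^{e_j}$.

**Theorem 1 (cubic case).** There is $a_D\in\mathbb Z$ such that
$$\alpha_D=\bar\kappa\,a_D\cdot\begin{cases}\chi(3)\lambda^r&k=0,\\ \bar\chi(3)\lambda^{r-1}&k=1,\\ \chi(3)\lambda^{r-1}&k=2,\end{cases}\qquad a_D\equiv\begin{cases}\sigma T+T_2&k=0,\\ -kT&k\ne0\end{cases}\pmod 3 .$$

In the quartic case, let $\omega=\chi(\lambda),\ -i,\ i\chi(\lambda),\ -\chi(2)$ for $k=0,1,2,3$. Put $\delta_j=-1$ if $e_j=2$. For odd $e_j$, put $\delta_j=-\chi_j(-2)$ if $N\pi_j\equiv1,13\bmod16$, and $\delta_j=\chi_j(-2)$ otherwise. Let $t$ count the $j$ with $e_j$ odd and $n_j$ even. Define $\eta\in\mu_4$ and $\varepsilon\in\{0,1\}$ by
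$$\eta=\omega\kappa\prod\delta_j,\qquad(-1)^\varepsilon=(-1)^{r-1+t}\eta^2 .$$

**Theorem 2 (quartic case).**

(a) There is $a_D\in\mathbb Z$ with $\alpha_D^2=2^{r-1+\varepsilon}\eta\,a_D^2$. If all $e_j$ are odd, then $\varepsilon=1$ exactly when $\chi(2)=1$.

(b) The integer $2^\varepsilon a_D$ is odd if and only if $\chi(2)\ne1$ and $T\ne0$.

(c) If $D$ is squarefree and $\chi(2)=1$, then $a_D\equiv sT+T_2\pmod2$. Here $s=0$ if $\chi(\lambda)\in\{1,-i\}$, and $s=1$ otherwise.

For $D=\pi$ we have $T=1$ and $T_2=0$. We recover Asai's theorems and settle the congruences he left open.

**Corollary 3.** Let $\pi$ be a split primary prime of norm $p$.

(a) In the cubic case with $p\equiv1\bmod9$, we have $\chi(3)=\rho^{-a_\pi}$.

(b) (Asai's conjecture and its converse.) In the quartic case with $p\equiv1\bmod16$, $a_\pi$ is odd if and only if $\chi(1+i)\ne1$. For $p\equiv9\bmod16$, it is odd if and only if $\chi(1+i)\ne-i$.

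**Theorem 4.** Fix a primary residue class modulo $n^2$, and order the squarefree $q$ in it by norm. Then $a_q$ lies in each non-zero residue class modulo $\ell$ with density $P_\ell/(\ell-1)$, where
$$P_\ell=\prod_{j\ge1}(1+\ell^{-j})^{-1},\qquad P_2=0.4194\ldots,\qquad P_3=0.6390\ldots$$

By Coates–Wiles [CW], the curve $y^2=x^3-qx$ therefore has rank 0 over $\mathbb Q(i)$ for at least 41.9% of the family in [CFD]. Likewise, $x^3+y^3=q$ has rank 0 over $\mathbb Q(\rho)$ for at least 63.9% of primary squarefree $q$.

The Birch–Swinnerton-Dyer formula is known for these curves when the $L$-value is non-zero [BF]. It determines $\alpha_D$ only up to a root of unity, so it gives neither the phases above nor the sign in Theorem 1. We use [BF] and [BT] only in §5.2. That section is needed for Theorem 2(c) beyond split primes, and hence for the quartic classes with $\chi(2)=1$ in Theorem 4. For non-squarefree quartic $D$ with $\varepsilon=1$, we do not determine the parity of $a_D$.

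Section 2 follows Asai's use of the functional equation. The induction in §4 refines Zhao's method. Its new ingredient is that the leading $\lambda$-adic digit is a polynomial of low degree in the exponents $e_j$. Matrices and graphs of residue symbols go back to Rédei and Feng. Section 6 uses ideas of Gerth, Heath-Brown, Fouvry–Klüners and Smith on class groups and Selmer groups.

## 2. Rationality

Let $\mathbf e(x)$ be the standard character of $\mathbb R/\mathbb Z$ evaluated at $\operatorname{Tr}(x/\lambda)$ in the cubic case, and at $\operatorname{Re}x$ in the quartic case. Put $g(\chi)=\sum_{\nu\bmod m}\chi(\nu)\mathbf e(\nu/m)$. The conductor of $\tilde\chi$ is $\beta m$, and
$$L(1,\tilde\chi)=c\,\varpi\,\frac{G_D}{m},\qquad L(1,\tilde\chi)=c'\,\frac{g(\chi)}m\,\overline{L(1,\tilde\chi)},\tag{1}$$
with the following constants.

| case | $\beta$ | $c$ | $c'$ | $\omega=c'\bar c/c$ |
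|---|---|---|---|---|
| cubic, $k=0$ | $3$ | $\chi(3)$ | $c$ | $\bar\chi(3)$ |
| cubic, $k=1$ | $\lambda$ | $-\bar\chi(3)$ | $c$ | $-\chi(3)$ |
| cubic, $k=2$ | $3$ | $-\chi(3)$ | $c$ | $-\bar\chi(3)$ |
| quartic, $k=0$ | $\lambda^3$ | $\bar\chi(\lambda)$ | $\bar\chi(\lambda)$ | $\chi(\lambda)$ |
| quartic, $k=1$ | $1$ | $1$ | $-i$ | $-i$ |
| quartic, $k=2$ | $\lambda^3$ | $-\bar\chi(\lambda)$ | $i\bar\chi(\lambda)$ | $i\chi(\lambda)$ |
| quartic, $k=3$ | $2$ | $-\lambda\chi(2)/2$ | $i\chi(2)$ | $-\chi(2)$ |

The formulas (1) are derived in the proofs of [A, Theorems I.2, I.3, II.2, II.3]. One starts from the general formulas [A, Lemmas I.2, I.3, II.4, II.5] and writes a residue modulo $\beta m$ as $\beta\nu+m\nu'$. Those computations use only that $m$ is primary and that $\chi$ is primitive modulo $m$, with $\chi^n=1$ and $\chi(\zeta)=\zeta^k$. They therefore apply verbatim. (In the cubic case Asai's $g(\chi)$ is $\bar\chi(\rho)$ times ours.)

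In the cubic case set $\delta_j=-1$ and again $\eta=\omega\kappa\prod\delta_j$.

**Lemma 5.** $\alpha_D=\eta\,\overline{\alpha_D}$.

*Proof.* We first show that
$$g(\chi_j^{e_j})/\pi_j=\delta_j\big(\overline{\tilde\pi_j}/\tilde\pi_j\big)^{e_j}.\tag{2}$$
Suppose $\pi_j$ is split.

- For $e_j=1$, (2) is Matthews' theorem [M], in the form given in the proofs of [A, Theorems I.3, II.3].
- For $e_j=n-1$, use $g(\bar\chi_j)=\chi_j(-1)\overline{g(\chi_j)}$. In the quartic case use also $\chi_j(-4)=1$.
- For $n=4$ and $e_j=2$, we have $\chi_j(\operatorname{Re}\pi_j)=\pm1$. Gauss's theorem then gives $g(\chi_j^2)=\sqrt{N\pi_j}$, which is (2).

Suppose $\pi_j=-p$ is inert. Then $\chi_j$ is trivial on $\mathbb F_p^\times$. The character $\mathbf e(\nu/\pi_j)$ is trivial exactly on the line $\mathbb F_p$ (cubic) or $i\mathbb F_p$ (quartic). Summing line by line gives $g(\chi_j^{e_j})=p$, respectively $\chi_j(i)^{e_j}p$. This is again (2).

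The Chinese remainder theorem gives $g(\chi)=\kappa\prod g(\chi_j^{e_j})$. With $R=\prod\tilde\pi_j^{e_j}$ we have $\alpha_D=\pm G_DR/m$. The lemma now follows from (1) and (2). ∎

**Lemma 6.** Put $\alpha'=\alpha_D$ in the cubic case and $\alpha'=\zeta_8^{-t}\alpha_D$ in the quartic case. Then $\alpha'$ lies in $K$ and is integral away from $\lambda$.

*Proof.* First suppose $f\ne\mathsf Z$. By complex multiplication, the Frobenius element of a primary prime $\mu\nmid m$ sends $f(\nu/m)$ to $f(\mu\nu/m)$. So it multiplies $G_D$ by $\bar\chi(\mu)$. We have $R^3=D$, respectively $(\zeta_8^{-t}R)^4=\chi(-1)D$. By reciprocity, Frobenius multiplies this radical by $\chi(\mu)$. Hence $\alpha'\in K$.

The curve has good reduction away from $\lambda$. There the divisors of $\varphi$ and $\psi$ are supported on the $\mathfrak f$-torsion sections. A point with annihilator $(m)$ meets these sections only if it reduces to the origin. This happens only for $r=1$ and above $\pi_1$. In that situation $\varphi$ is a parameter of the Lubin–Tate formal group, so $\varphi(\nu/m)$ has $\pi_1$-adic valuation $1/(N\pi_1-1)$.

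Thus $\alpha'$ is integral away from $\lambda m$. Its valuation at $\pi_j$ is at least $-1+e_j/n$ if $r\geq2$, and at least $-1+e_1/n-1/(N\pi_1-1)$ if $r=1$. Both bounds exceed $-1$, because $ND\ne n+1$. So $\alpha'$ is integral at $\pi_j$.

Now let $f=\mathsf Z$. The identity $\mathsf Z(\lambda u)=(1-i)\mathsf Z(u)+i/\varphi(u)$ shows that $(\lambda-i\bar\chi(\lambda))G_D$ is the sum formed with $1/\varphi$. The argument above applies to that sum. The factor $\lambda-i\bar\chi(\lambda)$ is a unit or a prime of norm 5. So $\alpha'$ lies in $K$ and is integral away from $\lambda$, except possibly at one prime above 5. By Lemma 5 the valuations of $\alpha'$ at the two primes above 5 agree, so there is no exception. ∎

## 3. Division values modulo $\lambda$

Fix a place $\mathfrak P$ of $\overline{\mathbb Q}$ above $\ell$, with valuation normalized by $\operatorname{ord}\lambda=1$. Congruences are taken in its valuation ring. Write $F^+(u)=F(\lambda u)$. Define
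$$w(u)=\frac{3}{\theta\,\wp(\varpi u)},\ \ \theta^3=4\quad\text{(cubic)};\qquad w(u)=\frac{\varphi(u)}\theta,\ \ \theta^4=1-2i\quad\text{(quartic)}.$$
In both cases $\theta\equiv1\bmod\mathfrak P$.

**Lemma 7.** If $u\in K/\mathcal O$ is non-zero and has order prime to $\ell$, then $w(u)\equiv1\bmod\lambda$.

*Proof.* It suffices to prove $w^n\equiv1\bmod\lambda^n$. Indeed, if $\operatorname{ord}(w-1)<1$, then all $n$ factors $w-\zeta^j$ have that same valuation. We use the fact that the sequence $u,\lambda u,\lambda^2u,\dots$ is periodic.

*Cubic case.* The function $x=\wp(\varpi u)/3$ satisfies $x^+=(1-x^3)/(3x^2)$. If $\operatorname{ord}x\ne0$, the valuations along the orbit tend to $-\infty$. So $x$ is a unit. Writing $4x^3=1+3y$, we get
$$3y^+=-y(y+3)^2/(1+3y)^2 .$$
If $\operatorname{ord}y<1$, then $\operatorname{ord}y^+=3\operatorname{ord}y-2<\operatorname{ord}y$, which contradicts periodicity. Hence $w^{-3}=4x^3\equiv1\bmod\lambda^3$.

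*Quartic case.* The function $x=\varphi^4$ satisfies $x^+=-4x/(1-x)^2$. If $\operatorname{ord}x\neq0$, then $\operatorname{ord}x^+=4+|\operatorname{ord}x|$. So $x$ is a unit along the orbit, and $x=1-2iy$ with $y$ a unit. The recursion becomes
$$y^2-1=2iy(yy^+-1).$$
Let $d$ be the minimum of $\operatorname{ord}(y-1)$ on the orbit. If $d<2$, then at a minimizing point the left side has valuation $2d$ and the right side has valuation at least $2+d$. This is impossible. Hence $x\equiv1-2i\bmod\lambda^4$. ∎

Define functions $F_k$ and constants $C_k$ as follows.

| | $k=0$ | $k=1$ | $k=2$ | $k=3$ |
|---|---|---|---|---|
| cubic $F_k$ | $1+w^+/w$ | $w$ | $ww^+$ | |
| cubic $C_k$ | $-1/2$ | $\theta/2$ | $\theta^2/2$ | |
| quartic $F_k$ | $w^+/w$ | $1/w$ | $ww^+$ | $w$ |
| quartic $C_k$ | $1/\lambda$ | $\theta^{-1}(\lambda-i\bar\chi(\lambda))^{-1}$ | $-\theta^2/\lambda$ | $\theta$ |

Then $F_k(\zeta u)=\zeta^{-k}F_k(u)$. In the cubic case, the formula for $x^+$ gives $\frac12(f(u)+f(-u))=C_kF_k(u)$. In the quartic case, for $k=0,2$, we have $\frac12(\psi(u)+i^k\psi(iu))=C_kF_k(u)$ by [A, proof of Lemma II.6].

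From now on we allow any $e\in(\mathbb Z/n)^r$, including zero entries. Put $\chi^e=\prod\chi_j^{e_j}$, and call $k=\sum n_je_j\bmod n$ the *type* of $e$. Define $\sigma,M,T,T_2$ by the same formulas as before. Note that $\sigma$ is linear in $e$. Put
$$S(e)=\frac1n\sum_{\nu\in(\mathcal O/m)^\times}\chi^e(\nu)F_k(\nu/m).$$
For the exponent vector of $D$, the identities above give
$$G_D=C_kS(e).\tag{3}$$

By [A, §§I.1.1, II.1.1], each $F_k$ is a linear combination of translates $\mathsf Z(u+\tau)$ with $\tau\in\mathfrak f^{-1}\mathcal O$. The Eisenstein–Kronecker series for $\mathsf Z$ gives $\sum_{\pi v=0}\mathsf Z(u+v)=\pi\mathsf Z(\pi u)$. A primary $\pi$ fixes each $\tau$ modulo $\mathcal O$, so $F_k$ satisfies the same relation.

Suppose $r\ge2$ and $e_j=0$, and let a prime $'$ denote omission of $\pi_j$. Sum over all $\nu$ prime to $m/\pi_j$, and subtract the terms with $\pi_j\mid\nu$. This gives
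$$S(e)=\big(\pi_j-\chi^{e'}(\pi_j)\big)S(e'),\qquad \pi_j-\chi^{e'}(\pi_j)\equiv\lambda M_{jj}\pmod{\lambda^2}.\tag{4}$$
Here we used $1-\zeta^b\equiv b\lambda\bmod\lambda^2$. In the same way,
$$S(0)=\frac{F_0(0)}n\prod(\pi_j-1),\qquad F_0(0)=-2\ \text{(cubic)},\quad F_0(0)=\lambda\ \text{(quartic)}.\tag{5}$$

## 4. The tree congruence

For $\ell\mid k$, put $Q=\sigma T+T_2$ in the cubic case and $Q=(\sigma+k/2)T$ in the quartic case. For $r\ge2$, both $T$ and $T_2$ are homogeneous polynomials of degree $r-2$ in $e$.

**Lemma 8.** Suppose $e_j=0$. Suppose also that $r\ge3$, or that $r=2$ and $e\not\equiv0\bmod\ell$. Then $T=M_{jj}T'$. If $\ell\mid k$, then also $Q=M_{jj}Q'$.

*Proof.* Only trees in which $j$ is a leaf contribute to $T$. Attaching that leaf to $h$ multiplies the weight by $b_{jh}e_h$. This proves the first claim.

It remains to treat $T_2$ in the cubic case with $k=0$. Column $j$ of $M$ vanishes off the diagonal, so the pairs not containing $j$ contribute $M_{jj}T_2'$. The other pairs contribute
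$$n_j\sum_{h\neq j}n_h\det M'^{(h)}=n_jkT'=0.\qquad∎$$

**Proposition 9.** Let $e\not\equiv0\bmod\ell$ have type $k$.

(i) If $\ell\nmid k$, then $S(e)\equiv\lambda^{r-1}kT\pmod{\lambda^r}$.

(ii) If $\ell\mid k$, then $S(e)\equiv\lambda^rQ\pmod{\lambda^{r+1}}$.

*Proof.* Suppose first that $\ell\nmid n_r$. Then $H=\{\nu\in(\mathcal O/m)^\times:\chi_r(\nu)=1\}$ is a transversal for $\mu_n$, so
$$S(e)=\sum_{\nu\in H}\chi^e(\nu)F_k(\nu/m).$$
For $J\subset\{1,\dots,r-1\}$, form $e^J$ by setting $e_j=0$ for $j\in J$ and adjusting $e_r$ so that the type is still $k$. For a function $A$ of $e$, put
$$\Delta A=\sum_J(-1)^{|J|}A(e^J).$$
We use two facts about $\Delta$.

First, on $H$ we have $\Delta\chi^e=\Pi:=\prod_{j<r}(\chi_j^{e_j}-1)$. This is divisible by $\lambda^{r-1}$.

Second, on vectors of type $k$, the entry $e_r$ is an affine function of $e_1,\dots,e_{r-1}$ whose linear part does not depend on $k$. The operator $\Delta$ kills every monomial that omits one of these variables. So it kills polynomials of degree at most $r-2$, and its value on a polynomial of degree $r-1$ does not depend on $k$.

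**Proof of (i).** Since $\ell\nmid k$, we may renumber so that $\ell\nmid n_r$. By Lemma 7, $F_k\equiv1\bmod\lambda$. For $r=1$ this gives $S(e)\equiv n_1=kT$.

Let $r\ge2$. If $e_j=0$ for some $j<r$, use (4), Lemma 8 and induction. Otherwise
$$\Delta S\equiv\sum_H\Pi=n_r\prod_{j<r}(1-N\pi_j)\equiv0\pmod{\lambda^r},$$
and $\Delta T=0$. The claim holds for every $e^J$ with $J\ne\emptyset$, so it holds for $e$.

**Proof of (ii).** By Lemma 7,
$$F_k\equiv c_0+w^+-w\pmod{\lambda^2},$$
where $c_0=2$ in the cubic case and $c_0=1$ in the quartic case. Still assuming $\ell\nmid n_r$, put
$$S^*(e)=\sum_{\nu\in H}\chi^e(\nu)\big(F_k(\nu/m)-c_0\big).$$
This equals $S(e)$ unless $e_1=\dots=e_{r-1}=0$. In that case it equals $S(e)-\frac{c_0}n\prod(N\pi_j-1)$. We prove by induction on $r\ge2$ that
$$S^*(e)\equiv\lambda^rQ\pmod{\lambda^{r+1}}\quad\text{for every }e\text{ of type }k.\tag{6}$$

*Case 1: $e_1=\dots=e_{r-1}=0$.*

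- In the cubic case $e=0$. By (5), $S^*=-\frac23\big(\prod(\pi_j-1)+\prod(N\pi_j-1)\big)$. Also $\pi_j-1\equiv-3n_j\bmod\lambda^3$. For $r=2$ we get $S^*\equiv-12n_1n_2\equiv\lambda^2n_1n_2=\lambda^2Q$. For $r\ge3$ we have $\operatorname{ord}S^*\ge2r-2\ge r+1$ and $Q=0$.
- In the quartic case with $k=0$, again $e=0$ and $Q=0$. By (5), $\operatorname{ord}S^*\ge3r-3\ge r+1$.
- In the quartic case with $k=2$, we have $e=(0,\dots,0,2)$ and $S^*\equiv S\bmod\lambda^{4r-4}$. By (4), $S$ is $\prod_{j<r}(\pi_j-(-1)^{b_{jr}})$ times a sum congruent to $n_r\equiv1\bmod\lambda$. Each factor is $\equiv\lambda^2b_{jr}\bmod\lambda^3$. For $r=2$ this gives (6), since $Q=b_{12}$. For $r\ge3$ both sides of (6) vanish.

*Case 2: some but not all of $e_1,\dots,e_{r-1}$ vanish.* Then $r\ge3$. Use (4), Lemma 8 and induction.

*Case 3: none of $e_1,\dots,e_{r-1}$ vanishes.* We have
$$\Delta S^*\equiv\sum_H\Pi\cdot(w^+-w)\pmod{\lambda^{r+1}}.$$
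Recall that $w=F_1$ in the cubic case and $w=F_3$ in the quartic case. Change the last entry of $e^J$ to obtain a vector $\hat e^J$ of type 1, respectively 3. This does not change the character on $H$. Substituting $\nu\mapsto\lambda^{-1}\nu$ in the sum over $(\mathcal O/m)^\times$ and applying (i), we get
$$\sum_H\chi^{e^J}(w^+-w)=\big(\overline{\chi^{\hat e^J}(\lambda)}-1\big)S(\hat e^J)\equiv\lambda^r(\sigma T)(\hat e^J)\pmod{\lambda^{r+1}}.$$
Now $\sigma T$ has degree $r-1$, and $Q-\sigma T$ has degree at most $r-2$. The second fact about $\Delta$ therefore gives $\Delta S^*\equiv\lambda^r\Delta Q$. Cases 1 and 2 cover every $J\ne\emptyset$, so (6) holds for $e$.

Finally, let $m$ be arbitrary. By Dirichlet's theorem for $K$, there is a primary prime $\pi_{r+1}\nmid m$ such that $\ell\nmid n_{r+1}$ and $\chi^e(\pi_{r+1})$ has order $n$. Apply (6) to $(e,0)$, for which $S^*=S$. Since $M_{r+1,r+1}\ne0$, relation (4) and Lemma 8 give (ii). ∎

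**Proof of Theorem 1.** Define $a_D$ by the formula in the theorem. By Lemmas 5 and 6, it is a real element of $K$ and is integral away from $\lambda$. Each $\tilde\pi_j$ and each cube root of unity is $\equiv1\bmod\mathfrak P$. Also $C_0\equiv1$ and $C_1\equiv C_2\equiv-1$. So (3) and Proposition 9 show that $a_D$ is integral at $\lambda$ and has the stated residue. ∎

**Proof of Theorem 2(a), (b).** For odd $k$, the constant $C_k$ is a unit at $\mathfrak P$ and $\chi(2)=\pm i$. For even $k$, we have $\operatorname{ord}C_k=-1$ and $\chi(2)=(-1)^{\sigma+k/2}$. So (3) and Proposition 9 give $\operatorname{ord}\alpha_D\ge r-1$, with equality exactly when $\chi(2)\ne1$ and $T\ne0$.

By Lemma 6, $\gamma=\lambda^{1-r}\zeta_8^{-t}\alpha_D$ lies in $\mathbb Z[i]$. By Lemma 5, $\gamma=i^{1-r-t}\eta\bar\gamma$. Hence $\gamma$ is a unit times $\lambda^\varepsilon a_D$ with $a_D\in\mathbb Z$, and
$$\alpha_D^2=\eta|\alpha_D|^2=2^{r-1+\varepsilon}\eta a_D^2.$$
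Part (b) follows from the criterion for equality above.

If all $e_j$ are odd, then $\kappa^2=1$ and $\prod\delta_j^2=(-1)^{r-t}$. So $(-1)^\varepsilon=-\omega^2$. Finally, $\omega^2=-1$ for odd $k$, and $\omega^2=\chi(2)$ for even $k$. ∎

We shall also need a determinantal form of $xT+T_2$.

**Lemma 10.** Let $D$ be squarefree, let $\ell\mid k$, and put $\mathbf n=(n_1,\dots,n_{r-1})^{\mathsf T}$. For $x\in\mathbb F_\ell$,
$$xT+T_2=\det B_x,\qquad B_x=\begin{pmatrix}M^{(r)}&\mathbf n\\ \mathbf n^{\mathsf T}&x\end{pmatrix}.$$

*Proof.* Let $A$ be the adjugate of $M^{(r)}$, padded with a zero $r$-th row and column. Increase $b_{jh}=b_{hj}$ by 1. Then $T=\det M^{(h)}$ increases by $\det M^{(jh)}$, while $T=\det M^{(r)}$ increases by $A_{jj}+A_{hh}-2A_{jh}$. So these two quantities are equal. Since $\sum n_j=0$ in $\mathbb F_\ell$, summation gives $T_2=-\sum_{j,h}n_jA_{jh}n_h$. This equals $\det B_x-xT$. ∎

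## 5. Proof of Theorem 2(c)

Let $D=q$ be squarefree with $\chi(2)=1$. By the supplementary laws, $q\equiv1,5,9$ or $13\bmod\lambda^7$, and correspondingly $\chi(\lambda)=1,i,-1$ or $-i$.

### 5.1 A direct proof for split primes

Let $q=\pi$ be split, and write $S=S(e)$. By (3) and part (a), $a_\pi$ is odd exactly when $\operatorname{ord}S=2$. All functions below are evaluated at $\nu/\pi$. We use the fact that $\sum(x_j-1)\equiv\prod x_j-1\bmod\lambda^2$ whenever all $x_j\equiv1\bmod\lambda$. For any transversal $A$ of $\mu_4$ in $(\mathcal O/\pi)^\times$, (5) gives $\sum_AF_0=\lambda(\pi-1)/4$.

*Suppose $\pi\equiv1\bmod8$.* Then $k=0$. Let $A^-$ be the set of non-squares in $A$. Since $\sum_A\chi=0$,
$$S=\sum_A\chi\,(F_0-1)\equiv\sum_A(F_0-1)+\lambda\sum_{A^-}(F_0-1)\equiv\lambda(\xi-1)\pmod{\lambda^3},$$
where $\xi=\prod_{A^-}\varphi^+/\varphi$. As $\lambda$ is a square modulo $\pi$, it permutes the $\mu_4$-orbits of non-squares. The argument of Gauss's lemma gives $\xi\in\mu_4$ and $\xi\equiv\lambda^{(N\pi-1)/8}\bmod\pi$. Thus $\xi^2=\chi(\lambda)$. So $\operatorname{ord}S=2$ exactly when $\chi(\lambda)=-1$.

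*Suppose $\pi\equiv5\bmod8$.* Then $k=2$, and $\lambda$ is a non-square modulo $\pi$. Let $U$ be the subgroup of odd order $(N\pi-1)/8$, and take $A=U\cup\lambda U$. Since $F_2=F_0w^2\equiv F_0+(w-1)^2\bmod\lambda^3$,
$$S\equiv\lambda+(\chi(\lambda)-1)\sum_{\lambda U}F_0+\sum_A(w-1)^2\pmod{\lambda^3}.$$
Put $y_j=\prod_{\lambda^jU}w$ and write $y_0y_1=1+\lambda\xi$. We have $\lambda^2U=\pm iU$, so $y_2=\pm iy_0$. Hence
$$\sum_{\lambda U}F_0\equiv y_2/y_1\equiv i(1+\lambda\xi)\pmod{\lambda^2}.$$
Also $\sum_A(w-1)^2\equiv\lambda^2\xi^2\bmod\lambda^3$. Therefore
$$S\equiv\lambda+i(\chi(\lambda)-1)+\lambda^2(\xi+\xi^2)\pmod{\lambda^3}.$$
Now $(\prod_A\varphi)^4=\pi$, so
$$(1+\lambda\xi)^4=\pi(1-2i)^{-2|U|}\equiv5\pmod{\lambda^5}.$$
The left side is $\equiv1+4(\xi+\xi^2)^2$. Thus $\xi+\xi^2\equiv1\bmod\mathfrak P$. The constant $\lambda+i(\chi(\lambda)-1)$ is $0$ for $\chi(\lambda)=i$ and is $2$ for $\chi(\lambda)=-i$. So $\operatorname{ord}S=2$ exactly when $\chi(\lambda)=i$.

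Together with Theorems 1 and 2(b), this proves Corollary 3.

### 5.2 General squarefree $q$

Let $E/K$ be the curve $y^2=x^3-qx$, so that $L(E/K,1)=|L(1,\tilde\chi)|^2$. We use two theorems on elliptic curves over $K$ with complex multiplication by $\mathcal O$.

- If the $2^\infty$-Selmer group has corank 0, then $L(E/K,1)\ne0$ [BT, Theorem 1.1].
- If $L(E/K,1)\ne0$, then $E(K)$ and $\operatorname{Sha}(E/K)$ are finite and the full Birch–Swinnerton-Dyer formula holds [BF].

The model is minimal. At each $\pi_j$ it has type III and Tamagawa number 2. At $\lambda$ it has type $\mathrm I_2^*$ and Tamagawa number 4. To see the latter, substitute $(x+1+\lambda,\ y+x+\lambda)$ for $(x,y)$, followed by $y\mapsto y+2$ if $q\equiv5\bmod8$. The Weierstrass coefficients then have valuations $2,1,3,3,{\ge}6$, and Tate's algorithm applies.

Additive reduction at $\lambda$ excludes odd torsion, and type III at $\pi_1$ then gives $\#E(K)_{\rm tors}=2$. The period factor in the Birch–Swinnerton-Dyer formula is $\varpi^2|q|^{-1/2}$. By (1) and part (a), $L(E/K,1)=\varpi^2|q|^{-1/2}2^ra_q^2$. So $a_q^2=\#\operatorname{Sha}(E/K)$ whenever $a_q\ne0$.

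It follows from the two theorems that $a_q$ is odd exactly when the $\lambda$-Selmer group has order 2. We compute this group using the Kummer map $(x,y)\mapsto x$ modulo squares; compare [KS].

At $\pi_j$ the local image is $\{1,q\}$, as one sees by comparing the valuations of $x^3$ and $qx$.

At $\lambda$ the local image has order $\#E[\lambda]\cdot N\lambda=4$. The unit squares are the units $\equiv\pm1\bmod\lambda^5$. The units modulo squares have basis $i,\ 5,\ v=-1+2i$, and the $v$-coordinate of $\pi_j$ is $n_j\bmod2$. For $x=5\lambda^{-2},\ i,\ iv$, the value $x^3-qx$ lies in the square class of
$$5(25+4q),\qquad (1+q)/2,\qquad v(v^2+q)/2,$$
respectively. The first is always a square. The second is a square for $q\equiv1,13\bmod\lambda^7$, and the third for $q\equiv5,9\bmod\lambda^7$. So the local image is $\langle5,iv^s\rangle$.

The Selmer group therefore consists of the classes $i^{x_0}\prod\pi_j^{x_j}$ with
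$$\sum_hM_{jh}x_h+n_jx_0=0\quad(1\le j\le r),\qquad\sum_jn_jx_j+sx_0=0 .$$
Modulo the class of $q$, we may take $x_r=0$. The equation for $j=r$ is the sum of those for $j<r$. So the quotient of the Selmer group by $\langle q\rangle$ is $\ker B_s$. Lemma 10 completes the proof. ∎

## 6. Proof of Theorem 4

### 6.1 A bilinear estimate

Write $(b/a)$ for the $\ell$-th power residue symbol.

**Lemma 11.** Let $a,b$ run over primary primes, let $|u_a|,|v_b|\le1$, and let $Y,z\geq2$. Then
$$\sum_{Na,Nb>z,\ N(ab)\le Y}u_av_b\,(b/a)\ll Yz^{-1/24}\log Y .$$

*Proof.* First consider the sum $\Sigma$ over a box $Na\le A$, $Nb\le B$. By reciprocity we may assume $A\le B$. Apply Hölder's inequality in $a$, expand the sixth power, and apply Cauchy's inequality. This gives
$$|\Sigma|^6\ll A^5B^3\Big(\sum_{c\in\mathcal O,\ Nc\le B^6}\Big|\sum_au_a'\,(c/a)\Big|^2\Big)^{1/2},\qquad|u'_a|\le1 .$$
The diagonal terms in the bracket contribute $O(AB^6)$. Each off-diagonal pair gives a non-trivial character modulo $aa'$. Its sum over the disc is $O(AB^3)$, since only period cells meeting the boundary contribute. So the bracket is $O(AB^6+A^3B^3)=O(AB^6)$, and $\Sigma\ll A^{11/12}B$.

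Now cut the range of $Na$ into $O(z^{1/24}\log Y)$ intervals $(A,(1+z^{-1/24})A]$. On each, replace the condition $N(ab)\le Y$ by $Nb\le Y/A$. Each box contributes $O(Yz^{-1/12})$. The added pairs satisfy $Y<N(ab)\le(1+z^{-1/24})Y$. We may assume $Y\geq z^2$, so there are $O(Yz^{-1/24})$ of them. ∎

### 6.2 Equidistribution of the symbols

There are $\asymp X$ squarefree $q$ with $Nq\le X$ in our class. Put
$$\Lambda=\log\log X,\qquad z=\exp(\Lambda^3),\qquad y=\exp(\Lambda^{10}).$$
Call a prime *small* if its norm is at most $y$. Let $r_0$ be the number of small prime factors of $q$. By the theorems of Mertens and Hardy–Ramanujan, all but $o(X)$ of the $q$ satisfy $r_0\le\sqrt\Lambda$ and $\Lambda/2\le r\le2\Lambda$.

We use the prime number theorem for ray class characters in its Landau–Page form [IK, Chapter 5]. Below, $c$ denotes small positive absolute constants. At most one primitive character with conductor of norm at most $\exp(\Lambda^4)$ has a real zero exceeding $1-c\Lambda^{-4}$, and it is quadratic. Every non-trivial character $\xi$ with modulus in this range, and not induced by the exceptional one, satisfies
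$$\sum_{N\mathfrak p\le x}\xi(\mathfrak p)\ll x\exp(-c\Lambda^5)\qquad(x\ge y).\tag{7}$$
If the exceptional character exists, the prime-to-$\ell$ part of its conductor has norm tending to infinity with $X$. We discard the $o(X)$ values of $q$ divisible by that part. This condition involves only small primes.

Fix $r_0$ and $r$. Consider the ordered tuples $(\pi_1,\dots,\pi_r)$ of distinct primary primes in which exactly the first $r_0$ are small, and whose product has norm at most $X$ and is not discarded. Attach to each tuple two pieces of data.

- $V$ consists of the $b_{jh}\bmod\ell$ with $j<h$ and $h>r_0$, together with the classes $\pi_h\bmod n^2$ for $h>r_0$.
- $V_0$ consists of the corresponding data for the small primes alone.

Each takes $\exp(O(\Lambda^2))$ values, and $V$ ranges over a finite abelian group.

**Claim.** For each non-trivial character $\Xi$ of this group, the sum of $\Xi(V)$ over the tuples with a given $V_0$ is $O(X\exp(-c\Lambda^3))$.

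To prove this, split the sum into $2^{r_0}$ parts, according to which small primes have norm greater than $z$.

Suppose that $\Xi$ involves some $b_{jh}$ with $j<h$ and $N\pi_j>z$. Fix all primes other than $\pi_j,\pi_h$, and apply Lemma 11 or its complex conjugate.

Otherwise there is an $h>r_0$ such that, once the other primes are fixed, $\Xi(V)$ is a constant times a non-trivial ray class character of $\pi_h$. Its modulus has norm at most $n^4z^{r_0}\le\exp(\Lambda^4)$, and it is not exceptional. Apply (7); the requirement that the primes be distinct removes at most $r$ terms.

In either case the inner sum is $O\big((X/Nd)\exp(-c\Lambda^3)\big)$, where $d$ is the product of the fixed primes. The sum of $1/Nd$ over those primes is $\exp(O(\Lambda\log\Lambda))$. This proves the claim.

Now apply Fourier inversion, and sum over $r_0$, $r$, $V_0$ and $V$. Each $q$ corresponds to $r_0!\,(r-r_0)!$ tuples. Up to a total error $o(X)$, we may therefore count as though $V$ were uniformly distributed given $r_0$, $r$ and $V_0$.

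### 6.3 Random symmetric matrices

The class of $q$ modulo $n^2$ determines $k$ and $\sigma$. By Theorems 1 and 2 and Lemma 10, $a_q\bmod\ell$ is a fixed non-zero multiple of $\det B$. Here $B$ is either $M^{(r)}$ or $B_x$ with $x$ fixed.

Conditioning on the class of $q$ determines the class of $\pi_r$. It leaves the other coordinates of $V$ independent and uniform. In particular, $n_h\bmod\ell$ is uniform for $r_0<h<r$. Each diagonal entry $M_{jj}$ with $j<r$ contains the variable $b_{jr}$, which occurs nowhere else in $B$.

Thus $B$ is obtained from a symmetric matrix of size at most $r_0+1$ by adjoining $r-r_0-1$ independent, uniformly random rows and matching columns. One such step changes the corank $d$ to
$$d-1,\quad d,\quad d+1\qquad\text{with probabilities}\qquad1-\ell^{-d},\quad\ell^{-d}-\ell^{-d-1},\quad\ell^{-d-1}.$$
Indeed, the corank drops exactly when the new column lies outside the old column space. Otherwise it rises for exactly one value of the new diagonal entry.

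This Markov chain is irreducible and aperiodic. By detailed balance, its stationary law is proportional to $\prod_{j\le d}(\ell^j-1)^{-1}$. By Euler's identity these weights sum to $\prod_{j\ge1}(1+\ell^{-j})$. So the stationary probability of $d=0$ is $P_\ell$.

For $d\ge1$ the mean increment is at most $-1/4$. The expected time to reach 0 is therefore $O(\sqrt\Lambda)$, whereas the number of steps is $\gg\Lambda$. Hence the probability that $\det B\ne0$ tends to $P_\ell$, uniformly in $r_0$, $r$ and $V_0$.

For $\ell=3$, consider also the discriminant of the non-degenerate part of the form. A step that preserves the corank multiplies it by a uniformly random sign, independent of the sequence of coranks. Such a step occurs with probability tending to 1. So the values $\det B=1$ and $\det B=-1$ are equally likely in the limit. ∎
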